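\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theor}{Theorem}[section]

\newcommand{\carre}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\hd}[1]{\medskip\noindent{\it #1}}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{{\cal R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{A short proof of the formula for the relative torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

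\noindent{\bf Abstract:} We reprove the theorem of Burghelea, Friedlander and
Kappeler which evaluates the relative torsion of an arbitrary representation on
a Hilbert module of finite type. Nothing is assumed about dimension,
orientability, unimodularity or determinant class. Neither the Cheeger--M\"uller
theorem nor the Bismut--Zhang theorem is used. The argument has two steps.
\begin{itemize}
\item After Witten deformation, the torsion of the mapping cone can be read off
from an approximate heat kernel. Its logarithm is therefore given by a local
density, and this density vanishes wherever the Hermitian structure is parallel.
\item The density is never computed. Its vanishing makes the difference between
the two sides of the formula invariant under surgery. Since two copies of $M$
bound $M\times[0,1]$, the difference is zero.
\end{itemize}

\tableofcontents

\section{Introduction}

\subsection{Summary of the results}

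Consider a closed manifold $M$ of dimension $n\ge1$, a finite von Neumann algebra
${\cal A}$, and a representation $\rho$ of $\pi_1(M)$ by invertible operators on
an ${\cal A}$-Hilbert module ${\cal W}$ of finite type. Let $\E$ be the resulting
flat bundle. A Hermitian structure $\mu$ on $\E$, a Riemannian metric $g$ and a
generalized triangulation $\tau=(h,g')$ determine the relative torsion
$\R=\R(M,\rho,\mu,g,\tau)$ of [CMM], [BFK]. It is the quotient of the analytic
torsion by the Reidemeister torsion when these exist, and it is defined also when
they do not. All definitions are recalled in subsection 0.2.

\begin{prop}\label{local}
There is a local density $\alpha=\alpha(h,g,\mu)$ on $M\setminus Cr(h)$ with the
following properties.

(i) $\alpha$ vanishes on every open set on which $\mu$ is parallel.

(ii) If $g=g'$ and $\mu$ is parallel near $Cr(h)$, then
$\log\R=\int_{M\setminus Cr(h)}\alpha$.
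\end{prop}

\noindent From this we deduce the main theorem of [BFK].

\begin{theor}\label{main}
Let $g$ and $\mu$ be arbitrary, let $\mu_0$ be a Hermitian structure which is
parallel near $Cr(h)$, and put $X=-\grad_{g'}h$. Then
\begin{align*}
\log\R={}&(-1)^{n+1}\int_{M\setminus Cr(h)}\theta(\mu_0)\wedge X^*\Psi(TM,g)\\
&+\int_M V(\mu,\mu_0)\,e(M,g)-\sum_{p\in Cr(h)}(-1)^{\ind p}\,V(\mu,\mu_0)(p).
\end{align*}
For odd $n$ the second integral vanishes.
\end{theor}

For ${\cal A}=\mathbb C$ this is the theorem of Bismut and Zhang [BZ1], which
extends that of Cheeger [Ch] and M\"uller [M\"u]. The proof in [BFK] splits the
Witten complex into a small and a large part. It then uses
Witten--Helffer--Sj\"ostrand theory, a Mayer--Vietoris formula for determinants,
three anomaly formulas, a product formula, and the Cheeger--M\"uller theorem for
the trivial representation. Zhang [Z] treats covering spaces by the method of
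[BZ1].

The shortest earlier proof we know of is Braverman's [Br], which covers finite
rank, odd dimension and a flat metric on $\det\E$. It takes as known the
asymptotics of the small complex, the asymptotics of determinants of operators
elliptic with parameter, the topological invariance of the Milnor torsion, and a
product formula. The short proof in [BV] starts from the Cheeger--M\"uller
theorem and reaches the components of the representation space which contain a
unitary representation.

The present proof uses none of these inputs, and no Berezin integral or
transgression is evaluated. It does borrow several ideas. The deformation is
Witten's [W], applied to torsion in [BZ1]. The comparison of two expansions in
the deformation parameter, the cancellation by parity, and the idea of exploiting
locality through a statement like Proposition \ref{local} are due to Burghelea,
Friedlander and Kappeler. The variation formula is that of Ray and Singer [RS],
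and Lemma \ref{cancel}(i) is proved by the counting argument of Patodi [P]. The
elementary estimate of the integration map follows [BZ2]. A heat parametrix
coupling time with the Witten parameter appears in [DY]. Surgery and the doubling
of $M$ come from [Ch] and [M\"u]; see also [Lo].

What we have not found elsewhere is the direct estimate of the mapping cone in
Lemma \ref{cone}, and the observation in section 4 that the freedom to choose
$\mu$ gives surgery invariance with no further analysis.

\subsection{Definitions and outline of the paper}

Operators are ${\cal A}$-linear. Dimensions, ranks and traces are von Neumann
ones, and $w=\dim{\cal W}$. We write $\Tr$, $\Str$ for global traces and
supertraces, and $\tr$, $\str$ for those in a fibre. The operator $N$ multiplies
elements of degree $k$ by $k-n/2$. We allow $M$ to be disconnected; $\E$ is then
any flat bundle with fibre ${\cal W}$. A density is {\it local} if its value at a
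point depends only on the isomorphism class of the germ of the data there. No
orientation is part of the data.

\hd{deRham complex:} $(\Omega,d)$ is the complex of $\E$-valued forms. The
metrics $g$ and $\mu$ define its completion $L^2$, the Sobolev spaces $H^r$, and
$\Delta=(d+d^*)^2$.

\hd{Combinatorial complex:} A pair $(h,g')$ is {\it standard} if $h$ is a Morse
function and each critical point $p$, of index $q$, has coordinates in which $g'$
is Euclidean and
\[
h=h(p)+\tfrac12\sum\varepsilon_ix_i^2,\qquad
\varepsilon_i=-1\ \ (i\le q),\qquad\varepsilon_i=1\ \ (i>q).
\]
It is a {\it generalized triangulation} if, in addition, $X=-\grad_{g'}h$
satisfies the Morse--Smale condition. In that case let
$\C^q=\bigoplus_{\ind p=q}\E_p$. The differential $\delta$ of $\C$ is the signed
sum of the parallel transports along the trajectories which join critical points
of adjacent indices. The map $\Int:\Omega\to\C$ integrates over the oriented
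unstable manifolds $W_p^-$, over which $\E$ is identified with $\E_p$ by parallel
transport.

\hd{Relative torsion:} The mapping cone $\K$ of a chain map $f:L^2\to\C$ is
\[
\K^k=\C^{k-1}\oplus (L^2)^k,\qquad
D=\begin{pmatrix}-\delta&f\\0&d\end{pmatrix},\qquad L=(D+D^*)^2 .
\]
If $L$ is invertible, $\log T(\K)=\frac12\sum(-1)^{k+1}k\log\det L_k$, with
$\zeta$-regularized determinants. The relative torsion $\R$ is $T(\K)$ for
$f=\Int\,(1+\Delta)^{-\sigma/2}$ with $\sigma>n/2+1$. The invertibility of $L$
and the independence of $\sigma$ will be reproved along the way.

Suppose that $F(s)$ decays exponentially at infinity and that, as $s\to0$, it is
a finite combination of powers $s^{-j/2}$, $j\ge0$, up to $O(s^{1/2})$. Let
$\CT F$ be the coefficient of $s^0$, and put
\[
\M[F]=\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty s^{z-1}F(s)\,ds .
\]
Then $\M[F]=\int_0^\infty F\,ds/s$ if $F=O(s^{1/2})$, and
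\begin{equation}\label{mellin}
\M[e^{-s}]=0,\quad \M[F(\lambda s)]=\M[F]-\CT F\,\log\lambda,\quad
\M[sF']=-\CT F .
\end{equation}
If $L$ is invertible, the odd operator $D+D^*$ shows that $\Str e^{-sL}=0$. Hence
\begin{equation}\label{tors}
2\log T(\K)=\M[\Str(Ne^{-sL})].
\end{equation}

\hd{The forms $V$, $\theta$, $\Psi$:} If $\mu_2=\mu_1(A\,\cdot,\cdot)$, put
$V(\mu_1,\mu_2)=\frac12\tr\log A$. Locally, $\theta(\mu)=dV(\mu,\mu')$ with
$\mu'$ any parallel structure. So $\theta(\mu)=0$ where $\mu$ is parallel. The
Fuglede--Kadison determinant is multiplicative, and therefore
\begin{equation}\label{cocycle}
\begin{gathered}
V(\mu_1,\mu_3)=V(\mu_1,\mu_2)+V(\mu_2,\mu_3),\\
\theta(\mu_1)-\theta(\mu_2)=dV(\mu_1,\mu_2).
\end{gathered}
\end{equation}
The Euler density $e=e(M,g)$ is zero for odd $n$. The Mathai--Quillen form
$\Psi=\Psi(TM,g)$ is an $(n-1)$-form on $TM\setminus M$, twisted by the
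orientation bundle of $M$. It satisfies $d\Psi=\pi^*e$ and has integral $-1$ over
the spheres in the fibres.

\hd{Results used:} We use the Sobolev embedding theorem, elliptic estimates and
the trace formula for smooth kernels, which hold for bundles of Hilbert modules
[BFKM, section 2]. We also use Mehler's formula [BGV], elementary Morse theory
[Mi], and the following four facts.
\begin{itemize}
\item[(F1)] [La] For a generalized triangulation, each $W_p^-$ has finite volume
and lifts to a relatively compact subset of the universal cover, and
$\Int d=\delta\Int$. In particular $\Int$ is bounded for the supremum norm.
\item[(F2)] [Sm] For every standard pair $(h,g)$ there is a generalized
triangulation $(h,g')$ with $g'=g$ near $Cr(h)$.
\item[(F3)] [P] For the trivial line bundle, the constant term of the pointwise
supertrace of $e^{-s\Delta}$ is $e(M,g)$.
\item[(F4)] [MQ], [BZ1, chapter III] $\Psi$ is built locally and naturally from
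$g$, and $(-Y)^*\Psi=(-1)^nY^*\Psi$. If $Y$ is a gradient of a Morse function
$h$, for any metric, and $v$ is locally constant near $Cr(h)$, then Stokes'
theorem gives
\[
\int_{M\setminus Cr(h)}dv\wedge Y^*\Psi+\int_Mv\,e=\sum_p(-1)^{\ind p}v(p).
\]
\end{itemize}

Section 1 contains the heat kernel estimates. Section 2 describes how the torsion
of the cone depends on the choices. Proposition \ref{local} is proved in section
3 and Theorem \ref{main} in section 4. The letters $C,c$ denote positive
constants, and $O(t^{-\infty})$ means $O(t^{-\ell})$ for every $\ell$.

\section{Heat kernels}

\subsection{Approximate heat kernels}

Put $d_t=e^{-th}de^{th}$, $\D_t=d_t+d_t^*$ and $\Delta_t=\D_t^2$. Let
$k_t(s,x,y)$ be the kernel of $e^{-s\Delta_t}$. Write the flat connection as the
sum of a $\mu$-unitary connection and a selfadjoint one-form $\vartheta$. Couple
the former with the Levi-Civita connection to obtain a connection $\nabla$ on
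$\Lambda T^*M\otimes\E$.

In an orthonormal frame, $d_t=\sum e^i\wedge(\nabla_i+\beta_i)$ and
$d_t^*=\sum\iota_j(-\nabla_j+\beta_j)$, where
$\beta_i=\vartheta(e_i)+t\,dh(e_i)$. Let $N_{ij}=e^i\wedge\iota_j$. At the centre
of a synchronous frame,
\begin{equation}\label{weitz}
\Delta_t=\sum_i(-\nabla_i+\beta_i)(\nabla_i+\beta_i)
+\sum_{i,j}N_{ij}\,[\nabla_i+\beta_i,-\nabla_j+\beta_j].
\end{equation}
Thus $\Delta_t=\Delta+tZ+t^2|dh|^2$ with $Z$ a bundle endomorphism. Fix an
integer $m>n/4$.

\begin{lemma}\label{duh}
Let $t\ge0$, and let $\tilde k(s,x)$ be smooth for $s>0$ and tend to
$\delta_y\,{\rm Id}$ as $s\to0$. Then
\[
\sup_x\|k_t(s,x,y)-\tilde k(s,x)\|\le
C(1+t)^{2m}\int_0^s\|(\partial_u+\Delta_t)\tilde k(u,\cdot)\|_{C^{2m}}\,du .
\]
\end{lemma}

\pf Iterating the elliptic estimate for $\Delta$ gives
\[
\|\omega\|_{H^{2m}}\le C\sum_{j\le m}(1+t)^{2m-2j}\|\Delta_t^j\omega\|_{L^2}
\le C'(1+t)^{2m}\|\omega\|_{H^{2m}} .
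\]
The operator $e^{-s\Delta_t}$ is a contraction of $L^2$ commuting with
$\Delta_t$, so its norm on $H^{2m}$ is at most $C'(1+t)^{2m}$. Now use
$H^{2m}\subset C^0$ and Duhamel's formula
$\tilde k-k_t=\int_0^se^{-(s-u)\Delta_t}(\partial_u+\Delta_t)\tilde k\,du$.
\carre

Fix $y\in M$. Take normal coordinates $x$ centred at $y$, with volume density
$\kappa(x)\,dx$, and trivialize the bundle by $\nabla$-parallel transport along
rays. Put
\[
G=(4\pi s)^{-n/2}e^{-|x|^2/4s-st^2|dh(y)|^2},\qquad
H=\kappa^{1/2}\Delta_t\kappa^{-1/2}-t^2|dh(y)|^2 .
\]
The usual computation with the radial Gaussian [BGV, section 2.5] gives
\begin{equation}\label{transport}
(\partial_s+\Delta_t)(\kappa^{-1/2}GP)
=\kappa^{-1/2}G\,(\partial_s+s^{-1}x\cdot\partial_x+H)P .
\end{equation}
Give $s,\ x_i,\ \partial_i,\ t$ the {\it weights} $2,\ 1,\ -1,\ -1$. The Taylor
series of $H$ at $x=0$ is $-\sum\partial_i^2+H_1+H_2+\cdots$, where $H_j$ has
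weight $j-2$ and coefficients polynomial in $x,t$. Define polynomials
$P_j(s,x,t)$ of weight $j$, divisible by $s$ for $j\ge1$, by $P_0={\rm Id}$ and
\begin{equation}\label{rec}
\Big(s\partial_s+x\cdot\partial_x-s\sum\partial_i^2\Big)P_j
=-s\sum_{i=1}^jH_iP_{j-i}.
\end{equation}
The solution exists and is unique. Indeed, on polynomials divisible by $s$, the
operator $s\partial_s+x\cdot\partial_x$ is diagonal with positive entries, and
$s\sum\partial_i^2$ lowers the degree in $x$. The $P_j$ depend only on the germ
of the data at $y$. With a cutoff function $\chi$ equal to $1$ near $x=0$, put
\[
\tilde k=\chi\,\kappa^{-1/2}G\sum_{j\le j_0}P_j .
\]

\begin{lemma}\label{para}
Given $\ell$, the following hold for $j_0$ large, uniformly in $x$ and
$0<s\le1$.

(i) For $t=0$, $k_0-\tilde k=O(s^\ell)$, uniformly in $y\in M$ and in compact
smooth families of $g,\mu$.

(ii) For $t\ge1$, $k_t-\tilde k=O(st^{-\ell})$, uniformly for $y$ in a compact
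subset of $M\setminus Cr(h)$.
\end{lemma}

\pf By (\ref{transport}), (\ref{rec}) and Taylor's theorem,
$(\partial_s+\Delta_t)\tilde k$ and its $x$-derivatives of order $\le2m$ are
finite sums of terms $Gs^ax^Kt^b$ with bounded coefficients. Here
$a\in\mathbb Z$, $b\ge0$, and the weight $\varpi=2a+|K|-b$ is at least
$j_0-1-2m$. This includes the terms with derivatives of $\chi$, which vanish near
$x=0$. We have
\[
|Gs^ax^Kt^b|\le Cs^{(\varpi-n)/2}(st^2)^{b/2}e^{-st^2|dh(y)|^2}.
\]
The right side is $O(s^{(\varpi-n)/2})$ in case (i) and $O(t^{n-\varpi})$ in case
(ii). Apply Lemma \ref{duh}. \carre

In particular $\CT k_0(s,y,y)=(4\pi)^{-n/2}P_n(1,0,0)$.

\subsection{Two cancellations}

\begin{lemma}\label{cancel}
(i) For every endomorphism $b$ of $\E$,
$\CT\Str(be^{-s\Delta})=\int_M(\tr b)\,e$.

(ii) Let $\mu$ be parallel near $y$, and let $b$ be an endomorphism of
$\Lambda T_y^*M$ which preserves degrees and anticommutes with the Hodge star.
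Then $\str(bP_n(s,0,t))=0$.
\end{lemma}

\pf (i) Take $t=0$. Say that an endomorphism has {\it length} $\le j$ if it is a
sum of products of at most $j$ of the $N_{ik}$, with coefficients in
${\rm End}(\E_y)$. The supertrace over $\Lambda T^*_yM$ vanishes in length $<n$.
This is because, among the monomials in the $2n$ anticommuting operators
$e^i\wedge\pm\,\iota_i$, only the product of all of them has nonzero supertrace.

By (\ref{weitz}), $\Delta=\nabla^*\nabla+\Theta+(\text{a potential of length}\le1)$.
The Riemannian curvature term $\Theta$ has length $\le2$ and does not involve
$\E$. The connection form of $\nabla$ is $O(|x|)$ and has length $\le1$. So
$H_1=0$, the coefficients of $H_2-\Theta(y)$ have length $\le1$, and those of
every $H_i$ have length $\le2$.

By induction in (\ref{rec}), $P_j$ has length $\le j$. Moreover, modulo length
$<j$, it equals $(-s\Theta(y))^{j/2}/(j/2)!$ for even $j$ and $0$ for odd $j$.
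The supertrace of $P_n$ over $\Lambda T_y^*M$ is therefore a scalar operator on
$\E_y$, with the same value as for the trivial line bundle. Apply (F3).

(ii) A monomial $s^at^i$ of weight $n$ has $i\equiv n\pmod2$. Hence
$P_n(s,0,-t)=(-1)^nP_n(s,0,t)$. Near $y$ the star operator of a local orientation
conjugates $\Delta_t$ to $\Delta_{-t}$, and so it conjugates $P_n(s,0,t)$ to
$P_n(s,0,-t)$. Conjugation by the star multiplies supertraces by $(-1)^n$ and
sends $b$ to $-b$. Thus $\str(bP_n)=-\str(bP_n)$. \carre

\subsection{The critical points}

Call $(h,g,\mu)$ {\it admissible} if $(h,g)$ is standard and $\mu$ is parallel
near $Cr(h)$. Assume this, and choose $r$ so that both conditions hold on
disjoint coordinate balls of radius $3r$ about the critical points. Let $U$ be
the union of the open balls of radius $r$. Let $\chi$ now be a cutoff equal to
$1$ for $|x|\le2r$ and supported in $|x|<3r$.

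On the ball about a point $p$ of index $q$, (\ref{weitz}) reads
\[
\Delta_t=-\sum\partial_i^2+t^2|x|^2+tZ,\qquad Z=\sum\varepsilon_i(2N_{ii}-1).
\]
The least eigenvalue of $Z$ is $-n$, with eigenspace
$dx_1\wedge\dots\wedge dx_q\otimes\E_p$. For $t\ge1$ define an isometry
$J:\bigoplus_p\E_p\to L^2$ by
\[
Jv=c_t\,\chi\,e^{-t|x|^2/2}\,dx_1\wedge\dots\wedge dx_q\otimes v,\qquad
c_t=(t/\pi)^{n/4}(1+O(e^{-ct})).
\]
Put $\Pi=JJ^*$. Without the cutoff, these forms are annihilated by $\D_t$. Hence
$\D_tJ$ and $\Delta_tJ$ are $O(e^{-ct})$.

\begin{lemma}\label{mehler}
(i) For $|y|<r$ and $0<s\le1$, with $a=t\tanh(st)$,
\[
\str(Nk_t(s,y,y))=w(-1)^q\big(q-\tfrac n2\big)\coth(st)
\Big(\frac a\pi\Big)^{n/2}e^{-a|y|^2}+O(st^{-\infty}).
\]
(ii) The kernel of $e^{-\Delta_t}-\Pi$ is $O(t^{-\infty})$, uniformly on
$M\times M$.
\end{lemma}

\pf For $|y|<r$ let $\tilde k$ be $\chi(x)$ times Mehler's kernel
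\[
\Big(\frac t{2\pi\sinh2st}\Big)^{n/2}
\exp\Big(-\frac t4\coth(st)|x-y|^2-\frac t4\tanh(st)|x+y|^2\Big)\,e^{-stZ}.
\]
Then $(\partial_s+\Delta_t)\tilde k$ is supported where $|x-y|\ge r$. Its
$C^{2m}$ norm is at most $C\lambda^Ce^{-r^2\lambda/4}$, where
$\lambda=t\coth(st)\ge t$. By Lemma \ref{duh}, $k_t=\tilde k+O(st^{-\infty})$.

On the exterior algebra of the $i$-th coordinate,
$e^{-st\varepsilon_i(2N_{ii}-1)}$ has supertrace $2\varepsilon_i\sinh st$. Its
product with $N_{ii}-\frac12$ has supertrace $-\cosh st$. Therefore
\[
\str(Ne^{-stZ})=w(-1)^q(q-n/2)\coth(st)(2\sinh st)^n,
\]
which gives (i). At $s=1$, $\tilde k$ is the kernel of $\Pi$ up to $O(e^{-ct})$.
This gives (ii) for $y\in U$. For $y\notin U$ both kernels are $O(t^{-\infty})$,
that of $e^{-\Delta_t}$ by Lemma \ref{para}(ii). \carre

\section{Anomalies of the relative torsion}

\subsection{Mapping cones}

Fix $\tau$. We allow two further choices. First, $\C$ may carry any scalar
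products $\nu=(\nu_p)$ on the fibres $\E_p$. Second, $f=\Int\Phi$ may be formed
with any {\it regularizer} $\Phi$. By this we mean an operator of degree zero
which is bounded from $H^r$ to $H^{r+\sigma}$ for all $r$ and some
$\sigma>n/2+1$, and which satisfies $1-\Phi=dQ+Qd$ with $Q$ bounded on every
$H^r$. The operators $(1+\Delta)^{-\sigma/2}$ and $e^{-2\Delta}$, for any
metrics, are regularizers: if $\Phi=\phi(\Delta)$, take $Q$ to be $d^*$ composed
with $(1-\phi(\lambda))/\lambda$ evaluated at $\Delta$.

By (F1), $f$ is bounded on $H^{-1}$. With $\D=d+d^*$ and
$\partial=\delta+\delta^*$,
\begin{equation}\label{L}
L=\begin{pmatrix}\partial^2+ff^*&f\D-\partial f\\
\D f^*-f^*\partial&\Delta+f^*f\end{pmatrix}.
\end{equation}
So $L$ differs from $0\oplus\Delta$ by a bounded operator of finite rank.

If selfadjoint operators $L,L'\ge\lambda$ differ by a bounded operator of finite
rank, then Duhamel's formula gives
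\begin{equation}\label{pert}
\|e^{-sL}-e^{-sL'}\|\le se^{-\lambda s}\|L-L'\|,
\end{equation}
both for the operator norm and for the trace norm. Hence heat traces of $L$ agree
with those of $0\oplus\Delta$ up to $O(s)$, and (\ref{tors}) makes sense.

\subsection{Variation of the torsion}

\begin{prop}\label{anom}
If $L$ is invertible for one choice of $(g,\mu,\nu,\Phi)$, it is invertible for
all. In that case:

(i) $T(\K)$ does not depend on $\Phi$.

(ii) Replacing $(\mu_1,\nu_1)$ by $(\mu_2,\nu_2)$ changes $\log T(\K)$ by
\[
-\int_MV(\mu_1,\mu_2)\,e+\sum_p(-1)^{\ind p}\,V(\nu_1,\nu_2)(p).
\]

(iii) $T(\K)$ does not change if $g$ is altered inside an open set on which $\mu$
is parallel, the alteration having compact support there.
\end{prop}

\pf Each change will be realized, up to unitary equivalence, by a family
$D_u=S_uD_0S_u^{-1}$, $0\le u\le1$, on a fixed Hilbert space. The $S_u$ are
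bounded, invertible and of degree zero, and $L_u$ depends smoothly on $u$ as an
operator on the fixed domain $\C\oplus H^2$. The Laplacian of a Hilbert complex
is invertible exactly when the complex is exact. So the first assertion will
follow.

Put $B=\dot SS^{-1}$, so that $\dot D=BD-DB$. We have $N\dot D-\dot DN=\dot D$,
and $D$, $D^*$, $N$ commute with $L$. Cyclicity of the supertrace gives
\[
\Str\big(N(\dot DD^*+D^*\dot D)e^{-sL}\big)=\Str(\dot DD^*e^{-sL})
=\Str(BLe^{-sL}).
\]
Adding the complex conjugate and using Duhamel's formula, we obtain
\[
\partial_u\Str(Ne^{-sL})=-s\Str(N\dot Le^{-sL})
=s\,\partial_s\Str\big((B+B^*)e^{-sL}\big).
\]
Integrate in $u$ and apply (\ref{mellin}) and (\ref{tors}). This gives
\begin{equation}\label{var}
\log T(\K_1)-\log T(\K_0)
=-\frac12\int_0^1\CT\Str\big((B+B^*)e^{-sL_u}\big)\,du .
\end{equation}
By (\ref{pert}), the constant term may be computed with $1\oplus e^{-s\Delta}$ in
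place of $e^{-sL}$.

(i) Regularizers commute with $d$. From
$\Phi_1-\Phi_0=\Phi_1(1-\Phi_0)-(1-\Phi_1)\Phi_0$ we therefore get
\[
f_1-f_0=\delta k+kd,\qquad k=\Int(\Phi_1Q_0-Q_1\Phi_0),
\]
and $k$ is bounded on $H^{-1}$. The operator
$S_u=\left(\begin{smallmatrix}1&uk\\0&1\end{smallmatrix}\right)$ conjugates the
cone of $f_0$ to that of $f_0+u(f_1-f_0)$. Since $B$ is off-diagonal,
(\ref{var}) vanishes.

(ii) Keep $\Phi$ fixed. Write $\mu_2=\mu_1(A\,\cdot,\cdot)$ and
$\nu_2=\nu_1(A'\cdot,\cdot)$, and take $S_u=A'^{\,u/2}\oplus A^{u/2}$. Then
$B+B^*=\log A'\oplus\log A$. The claim follows from Lemma \ref{cancel}(i), since
$\C$ enters the cone with its degrees shifted by one.

(iii) Keep $\Phi$ fixed and join any two metrics linearly. Take
$S_u=1\oplus A_u^{1/2}$, where $A_u=*_0^{-1}*_u$. Conjugated back by $S_u$, the
operator $B+B^*$ becomes $0\oplus b$ with $b=A_u^{-1}\dot A_u=*_u^{-1}\dot*_u$.
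Differentiating $*_u^2=\pm1$ shows that $b$ anticommutes with $*_u$. Under the
hypothesis of (iii), $b$ is supported where $\mu$ is parallel. So (\ref{var})
vanishes by Lemma \ref{cancel}(ii). \carre

\section{Proof of Proposition \ref{local}}

In this section $g=g'$ and $\mu$ is parallel near $Cr(h)$. We use the notation of
subsection 1.3, with $r$ so small that $g=g'$ on the balls. We orient $W_p^-$ by
$dx_1\wedge\dots\wedge dx_q$; other orientations give an isometric cone.

\subsection{Witten deformation of the mapping cone}

Let $\eta_t$ act on $\E_p\subset\C$ as multiplication by
$e^{th(p)}(t/\pi)^{n/4-q/2}$, where $q=\ind p$. Put
\[
\delta_t=\eta_t^{-1}\delta\,\eta_t,\qquad I_t=\eta_t^{-1}\Int e^{th},\qquad
f_t=I_te^{-2\Delta_t}.
\]
Let $\K_t$ be the cone of $f_t:(L^2,d_t)\to(\C,\delta_t)$, with the scalar
products given by $g$ and $\mu$, and let $L_t$ be its Laplacian. The map
$\eta_t\oplus e^{th}$ is an isometry from $\K_t$ onto a cone of the kind studied
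in section 2. That cone has Hermitian structure $e^{-2th}\mu$, scalar products
$\eta_t^{-2}\mu$ on $\C$, and regularizer $e^{th}e^{-2\Delta_t}e^{-th}$.

Let $\Delta^\perp$ be the compression of $\Delta_t$ to the range of $1-\Pi$. We
extend $e^{-s\Delta^\perp}$ by zero on the range of $\Pi$.

\begin{lemma}\label{cone}
For large $t$ we have $L_t\ge\frac12$ and
\[
2\log T(\K_t)=\M[\Str(Ne^{-s\Delta^\perp})]+O(t^{-\infty}).
\]
Moreover, in trace norm,
\[
e^{-s\Delta^\perp}=
\begin{cases}e^{-s\Delta_t}-\Pi+O(st^{-\infty}),&s\le1,\\
O(e^{-s}t^{-\infty}),&s\ge1.\end{cases}
\]
\end{lemma}

\pf Since $\Delta_tJ=O(e^{-ct})$, the operators $\Delta_t$ and
$0\oplus\Delta^\perp$ differ by $O(e^{-ct})$, and the difference has bounded
rank. So (\ref{pert}) gives the estimate for $s\le1$, in both norms. By Lemma
\ref{mehler}(ii), the positive operator $e^{-\Delta^\perp}$ then has norm and
trace $O(t^{-\infty})$. Hence $\Delta^\perp\ge1$ for large $t$, and the estimate
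for $s\ge1$ follows.

The function $h$ decreases strictly along trajectories, so
$\delta_t=O(e^{-ct})$. The $p$-component of $I_t\omega$ is
\[
(\pi/t)^{n/4-q/2}\int_{W_p^-}e^{t(h-h(p))}\omega .
\]
On $W_p^-$ we have $h\le h(p)$, and outside the coordinate disc of radius $r$ we
have $h\le h(p)-r^2/2$. By (F1) and a Gaussian integral over this disc,
\[
\|I_t\omega\|\le Ct^{n/4}\sup|\omega|,\qquad I_tJ=1+O(e^{-ct}).
\]
Lemma \ref{mehler}(ii) now gives $I_te^{-\Delta_t}=J^*+O(t^{-\infty})$. Multiply
this on the right by $e^{-\Delta_t}$, and then by $\D_t$. Using
$\|\D_te^{-\Delta_t}\|\le1$ and $\D_tJ=O(e^{-ct})$, we obtain
\[
f_t=J^*+O(t^{-\infty}),\qquad f_t\D_t=O(t^{-\infty}).
\]
Substitute these estimates in (\ref{L}). Up to an operator of bounded rank and of
norm $O(t^{-\infty})$, $L_t$ equals $1\oplus(\Delta_t+\Pi)$. Up to another such
operator it equals
\[
L'=1\oplus1\oplus\Delta^\perp\qquad\text{on}\quad
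\C\oplus{\rm range}\,\Pi\oplus{\rm range}\,(1-\Pi).
\]
As $L'\ge1$, we get $L_t\ge\frac12$. By (\ref{pert}), replacing $L_t$ by $L'$ in
(\ref{tors}) costs $O(t^{-\infty})$. The two identity blocks contribute a
multiple of $\M[e^{-s}]=0$. \carre

Every $\tau$ admits data $g,\mu$ as in this section. So all the cones of section
2 have invertible Laplacians, and Proposition \ref{anom} applies to them. Put
\[
c_h=\Str(N\Pi)=w\sum_p(-1)^{\ind p}\big(\ind p-\tfrac n2\big).
\]
Parts (i) and (ii) of Proposition \ref{anom} give, with a constant $c'$,
\begin{equation}\label{first}
2\log T(\K_t)=2\log\R+c_h\log(t/\pi)+c't .
\end{equation}

\subsection{Asymptotic expansion of $\log T(\K_t)$}

For $y\notin Cr(h)$ put
\[
a_j(u,y)=(4\pi u)^{-n/2}e^{-u|dh(y)|^2}\str\big(NP_j(u,0,1)\big),\qquad
\alpha=\tfrac12\,\M[a_n(\cdot,y)]\,{\rm vol}_g .
\]
This is a local density, defined for any $h,g,\mu$. Since $N$ anticommutes with
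the Hodge star, Lemma \ref{cancel}(ii) proves part (i) of Proposition
\ref{local}. Also put
\[
\varphi(u)=\frac1{\pi^{n/2}u}\int_{|x|\ge r\sqrt u}e^{-|x|^2}dx,\qquad
\text{so that}\quad|\varphi'(u)|\le Cu^{-2}e^{-cu}.
\]

We have $P_j(s,0,t)=t^{-j}P_j(st^2,0,1)$. Integrate Lemma \ref{mehler}(i) over
$U$, and Lemma \ref{para}(ii), with $\ell=1$, over $M\setminus U$. By Lemma
\ref{cone}, for $s\le1$,
\begin{align*}
\Str(Ne^{-s\Delta^\perp})={}&c_h\big(\coth(st)-1-t\varphi(t\tanh st)\big)\\
&+\sum_{j\le j_0}t^{n-j}\int_{M\setminus U}a_j(st^2,y)\,dy+O(s/t).
\end{align*}
Let $F_t(s)$, for all $s>0$, be the right side without the error term and with
$\varphi(st^2)$ in place of $\varphi(t\tanh st)$. We claim that
\begin{equation}\label{close}
\int_0^\infty\big|\Str(Ne^{-s\Delta^\perp})-F_t(s)\big|\,\frac{ds}s=O(1/t).
\end{equation}
There are three ranges of $s$.
\begin{itemize}
\item For $s\le1/t$, put $u=st^2$. Then $u/2\le t\tanh st\le u$ and
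$u-t\tanh st\le u^3/t^2$. So
$t|\varphi(t\tanh st)-\varphi(u)|\le Ct^{-1}ue^{-cu}$.
\item For $1/t\le s\le1$, both values of $\varphi$ are $O(e^{-ct})$.
\item For $s\ge1$, both functions in (\ref{close}) are $O(e^{-s}t^{-\infty})$.
\end{itemize}
This proves (\ref{close}). Hence $2\log T(\K_t)=\M[F_t]+o(1)$.

Since $\coth(st)-1=2\sum_{k\ge1}e^{-2kst}$, $\zeta(0)=-\frac12$ and
$\zeta'(0)=-\frac12\log2\pi$,
\[
\M[\coth(st)-1]=\frac d{dz}\Big|_{z=0}2(2t)^{-z}\zeta(z)=\log(t/\pi).
\]
Every other term of $F_t$ has the form $t^iF(st^2)$ with $i\in\mathbb Z$. By
(\ref{mellin}) it contributes $t^i(\M[F]-2\CT F\log t)$. The exponent $i=0$
occurs only for the term $a_n$. As $\alpha=0$ on $U\setminus Cr(h)$, we obtain
\[
2\log T(\K_t)=2\int_{M\setminus Cr(h)}\alpha+c_h\log(t/\pi)+\Sigma(t)+o(1),
\]
where $\Sigma(t)$ is a finite linear combination of $\log t$ and of
$t^i,\ t^i\log t$ with $i\ge1$. Compare this with (\ref{first}). The function
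$\Sigma(t)-c't$ has a finite limit, so it is zero, and $\log\R=\int\alpha$.
\carre

\section{Proof of Theorem \ref{main}}

Let $Y$ be the gradient of $h$ for some metric, and put
\begin{align*}
{\cal B}(\mu,\mu_0,g,Y)={}&-\int_{M\setminus Cr(h)}\theta(\mu_0)\wedge Y^*\Psi\\
&+\int_MV(\mu,\mu_0)\,e-\sum_p(-1)^{\ind p}\,V(\mu,\mu_0)(p).
\end{align*}
By (F4), the theorem asserts that $\log\R={\cal B}$ for $Y=\grad_{g'}h$. We prove
four statements. They rest on a simple remark: a Hermitian structure can be
chosen to be parallel near any embedded closed ball and near finitely many
further points.

\hd{(A) For every such $Y$, $\log\R-{\cal B}$ is independent of $\mu$ and
$\mu_0$.}

\medskip
Independence of $\mu$ follows from Proposition \ref{anom}(ii) and
(\ref{cocycle}). If $\mu_0$ and $\mu_1$ are both parallel near $Cr(h)$, then
$v=V(\mu_0,\mu_1)$ is locally constant there. By (\ref{cocycle}) and (F4),
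replacing $\mu_0$ by $\mu_1$ changes ${\cal B}$ by
\[
\int dv\wedge Y^*\Psi+\int v\,e-\sum_p(-1)^{\ind p}v(p)=0 .
\]

\hd{(B) For fixed $\tau$ and $Y$, $\log\R-{\cal B}$ is independent of $g$.}

\medskip
By a partition of unity it is enough to alter $g$ inside one ball. By (A) we may
take $\mu=\mu_0$ parallel near that ball. Then $\R$ is unchanged by Proposition
\ref{anom}(iii), and ${\cal B}$ is unchanged because $V=0$ everywhere and
$\theta=0$ on the ball.

\medskip
It remains to treat the case $g=g'$, $\mu=\mu_0$. For any admissible triple
$(h,g,\mu)$, Morse--Smale or not, put
\[
\gamma=\alpha+\theta(\mu)\wedge(\grad_gh)^*\Psi,\qquad
{\cal S}=\int_{M\setminus Cr(h)}\gamma .
\]
The density $\gamma$ is local, and it vanishes wherever $\mu$ is parallel. Choose
$g'$ as in (F2), taking $g'=g$ if possible. By Proposition \ref{local},
\[
{\cal S}=\log\R(M,\rho,\mu,g,(h,g'))-{\cal B}(\mu,\mu,g,\grad_gh).
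\]
So ${\cal S}$ is independent of $\mu$ by (A), and the theorem will follow from
${\cal S}=0$.

We shall use the fact that a standard pair given near a closed set extends to the
whole manifold, after shrinking the neighbourhood. To see this, extend the
function and make it Morse by a perturbation away from the closed set. Then
extend the metric so that it is Euclidean in Morse coordinates at the new
critical points.

\hd{(C) ${\cal S}={\cal S}(M,\E)$ is independent of the standard pair.}

\medskip
Suppose two pairs agree near the complement of the interior of a closed ball.
Choose $\mu$ parallel near the ball and near the critical points of both pairs.
The two densities $\gamma$ then coincide.

Any two pairs $\tau_0,\tau'$ are joined by finitely many such changes. Cover $M$
by closed balls $B_1,\dots,B_k$, each inside the interior of a larger closed ball
$B_i'$. Inductively, let $\tau_i$ be a standard pair which equals $\tau'$ near
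$B_1\cup\dots\cup B_i$ and equals $\tau_{i-1}$ near
$M\setminus{\rm int}\,B_i'$. These two closed sets meet inside
$B_1\cup\dots\cup B_{i-1}$, near which $\tau_{i-1}=\tau'$. So $\tau_i$ exists,
and $\tau_k=\tau'$.

\hd{(D) $2\,{\cal S}(M,\E)=0$.}

\medskip
Pull $\E$ back to $M\times[0,1]$. On this manifold choose a Morse function with
distinct critical values whose top level is regular and equal to the whole
boundary $M\sqcup M$. Each regular level $M_c$ is a closed $n$-manifold carrying
a flat bundle, so ${\cal S}(M_c)$ is defined by (C). It is $0$ below the minimum,
where $M_c$ is empty, and it is $2\,{\cal S}(M,\E)$ at the top. We show that it
is constant.

Between two consecutive critical values, the gradient flow and parallel transport
identify the levels together with their flat bundles. So let $M_-$ and $M_+$ be
levels just below and just above a critical point. Let $\Sigma_\pm\subset M_\pm$
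be the descending and ascending spheres, either of which may be empty. The flow
identifies $M_-\setminus\Sigma_-$ with $M_+\setminus\Sigma_+$, again with their
flat bundles. There are small neighbourhoods $O_\pm$ of $\Sigma_\pm$ such that
$O_-\setminus\Sigma_-$ is carried to $O_+\setminus\Sigma_+$ by flow lines lying
in a Morse chart. This chart is a ball, so over it the bundle has a parallel
Hermitian structure $\bar\mu$.

Choose a standard pair on $M_-$. Transfer it to $M_+$ outside a closed
neighbourhood of $\Sigma_+$ contained in $O_+$, and extend it to all of $M_+$.
Choose $\mu_-$ on $M_-$ equal to $\bar\mu$ on $O_-$ and parallel near the
critical points. Transfer it to $M_+\setminus\Sigma_+$. There it equals $\bar\mu$
on $O_+\setminus\Sigma_+$, so it extends to a structure $\mu_+$ on $M_+$.

Both triples are admissible. Their densities $\gamma$ vanish on $O_\pm$ and
correspond to each other outside $O_\pm$. Hence ${\cal S}(M_-)={\cal S}(M_+)$.
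This proves (D), and with it the theorem. \carre

\section*{Bibliography}

\begin{description}
\item[{[BGV]}] N. Berline, E. Getzler, M. Vergne: {\it Heat kernels and Dirac
operators}, Springer, 1992.

\item[{[BZ1]}] J.-M. Bismut, W. Zhang: ``An extension of a theorem by Cheeger and
M\"uller'', Ast\'erisque 205 (1992).

\item[{[BZ2]}] J.-M. Bismut, W. Zhang: ``Milnor and Ray--Singer metrics on the
equivariant determinant of a flat vector bundle'', GAFA 4 (1994), 136--212.

\item[{[Br]}] M. Braverman: ``New proof of the Cheeger--M\"uller theorem'',
Ann. Global Anal. Geom. 23 (2003), 77--92; arXiv:math/0112040.

\item[{[BV]}] M. Braverman, B. Vertman: ``A new proof of a Bismut--Zhang formula
for some class of representations'', arXiv:1304.5365.

\item[{[BFK]}] D. Burghelea, L. Friedlander, T. Kappeler: ``Relative torsion'',
Commun. Contemp. Math. 3 (2001), 15--85; arXiv:math/9909186.

\item[{[BFKM]}] D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald:
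``Analytic and Reidemeister torsion for representations in finite type Hilbert
modules'', GAFA 6 (1996), 751--859.

\item[{[CMM]}] A. Carey, V. Mathai, A. Mishchenko: ``On analytic torsion over
$C^*$-algebras'', preprint, as cited in [BFK].

\item[{[Ch]}] J. Cheeger: ``Analytic torsion and the heat equation'',
Ann. of Math. 109 (1979), 259--322.

\item[{[DY]}] X. Dai, J. Yan: ``Witten deformation on non-compact manifold: heat
kernel expansion and local index theorem'', arXiv:2011.05468.

\item[{[La]}] F. Laudenbach: ``On the Thom--Smale complex'', appendix to [BZ1].

\item[{[Lo]}] J. Lott: ``The Ray--Singer torsion'', arXiv:2309.05688.

\item[{[MQ]}] V. Mathai, D. Quillen: ``Superconnections, Thom classes, and
equivariant differential forms'', Topology 25 (1986), 85--110.

\item[{[Mi]}] J. Milnor: {\it Lectures on the $h$-cobordism theorem}, Princeton
University Press, 1965.

\item[{[M\"u]}] W. M\"uller: ``Analytic torsion and R-torsion of Riemannian
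manifolds'', Adv. Math. 28 (1978), 233--305.

\item[{[P]}] V. K. Patodi: ``Curvature and the eigenforms of the Laplace
operator'', J. Diff. Geom. 5 (1971), 233--249.

\item[{[RS]}] D. B. Ray, I. M. Singer: ``R-torsion and the Laplacian on
Riemannian manifolds'', Adv. Math. 7 (1971), 145--210.

\item[{[Sm]}] S. Smale: ``On gradient dynamical systems'', Ann. of Math. 74
(1961), 199--206.

\item[{[W]}] E. Witten: ``Supersymmetry and Morse theory'', J. Diff. Geom. 17
(1982), 661--692.

\item[{[Z]}] W. Zhang: ``An extended Cheeger--M\"uller theorem for covering
spaces'', Topology 44 (2005), 1093--1131.
\end{description}

\end{document}
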